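\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\ostar}{\mathcal{O}^*}
\newcommand{\Coct}{\textsc{Connected Odd Cycle Transversal}}
\newcommand{\cnc}{Cut\&Count}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\colors}{\mathcal{C}}
\newcommand{\target}{\overline{b}}
\newcommand{\cB}{\mathsf{B}}
\newcommand{\cW}{\mathsf{W}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tin}{in}
\DeclareMathOperator{\tout}{out}

\title{A Simple Algorithm for Connected Odd Cycle Transversal Parameterized by Clique-width}
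\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bojikian and Kratsch [arXiv 2024, IPEC 2025] solved \Coct{} in randomized time $\ostar(12^k)$ on graphs given with a $k$-expression. Their proof rests on a calculus of connectivity patterns with two notions of representation. We give a short proof that uses no patterns and whose only external ingredient is the isolation lemma. We apply ordinary \cnc{} to a spanning subgraph of the solution, obtained by retiring vertices from their labels. In this subgraph, the unretired vertices of one label always lie on the same side of a consistent cut, which leaves $12$ of the usual $16$ states per label. We also shorten the reduction behind the matching lower bound.
\end{abstract}

\section{Introduction}

Many NP-hard graph problems can be solved in time $\ostar(\alpha^k)$ by dynamic programming over a decomposition of width $k$. Lokshtanov, Marx and Saurabh~\cite{LMS18} began the systematic search for the best base $\alpha$, with treewidth as the parameter and the Strong Exponential Time Hypothesis (SETH) as the source of lower bounds. Cygan et al.~\cite{CNPPRW22} extended this program to problems that ask for a connected solution. Their \cnc{} technique uses the fact that a graph with $\gamma$ components has exactly $2^\gamma$ \emph{consistent cuts}, that is, placements of its vertices on a left and a right side with no edge across. Hence disconnected candidates vanish from a suitable modular count.

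For clique-width, Bergougnoux and Kant\'e~\cite{BK19} gave single-exponential algorithms for connectivity problems, and Hegerfeld and Kratsch~\cite{HK23} obtained the first matching upper and lower bounds, using \cnc. Here a label stands for a whole class of vertices, which may meet neither side of a cut, one of the two sides, or both. This gives four connectivity states per label. In \Coct{} one must also remember which colors of the remaining bipartite graph occur in the class, for a total of $4\cdot4=16$ states.

Bojikian and Kratsch reduced the four connectivity states to three, first for \textsc{Steiner Tree}~\cite{BK-ST} and then for \Coct~\cite{BK-COCT}. They describe a partial solution by a set system on the labels, called a pattern. Arbitrary patterns are replaced by complete patterns in a way that preserves the existence of solutions, and complete patterns are replaced by $CS$-patterns in a way that preserves parity. Both replacements must be shown to commute with the operations of the expression, and for this~\cite{BK-COCT} imports six lemmas from~\cite{BK-ST}. To our knowledge, this is the only proof known so far. The later algorithm for \textsc{Connected Feedback Vertex Set}~\cite{BK-FVS} handles connectivity in the same way.

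\subparagraph*{Our results.}
We give a direct proof of the main theorem of~\cite{BK-COCT}.

\begin{theorem}\label{thm:upper}
Given a graph $G$, a $k$-expression of $G$ and a positive integer $\target$, \Coct{} can be decided by a randomized algorithm in time $\ostar(12^k)$. The algorithm rejects every no-instance and accepts every yes-instance with probability at least $1/2$.
\end{theorem}

The idea is to let the solution vertices of a label \emph{retire} together, after which we ignore them. They may do so only at a join that has just given them a common neighbor in the solution, and every solution vertex must retire eventually. The edges that are not ignored form a spanning subgraph $H$ of the solution. Unretired solution vertices with the same label will retire together, so they lie in one component of $H$. Therefore no consistent cut of $H$ separates them, and the state ``both sides'' never occurs.

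The choice between keeping and retiring a label is our version of the \emph{fix} and \emph{forget} actions of Bojikian and Kratsch, and giving these choices random weights is their idea of isolating a representative. A footnote in~\cite{BK-ST} also suggests that their parity step could use a basis of \cnc{} type. What we add is that the choices define an actual subgraph, to which \cnc{} applies directly. Two lemmas of a few lines each then replace the patterns and both notions of representation.

For completeness, we also give a shorter proof of the second theorem of~\cite{BK-COCT}.

\begin{theorem}\label{thm:lower}
Suppose that for some $\varepsilon>0$, \Coct{} can be solved in time $\ostar((12-\varepsilon)^k)$ on graphs given with a linear $k$-expression. Then there is a $\delta>0$ such that, for every $d$, $d$-SAT on $n$ variables can be solved in time $\ostar((2-\delta)^n)$. That is, SETH fails.
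\end{theorem}

Two recent preprints announce a refutation of the Exponential Time Hypothesis, and hence of SETH; see the discussion in~\cite{LV26}. If they are correct, Theorem~\ref{thm:lower} is no longer evidence of optimality. We do not use them, and Theorem~\ref{thm:upper} is unaffected.

\subparagraph*{Further related work.}
Bergougnoux and Kant\'e~\cite{BK19} already guess which labels will receive a further neighbor in the solution, and treat the vertices of such a label as connected. Hegerfeld and Kratsch~\cite{HK23} describe a label by the set of vertex states occurring in it, as we do. They also stop tracking dead labels, a notion that depends only on the expression, whereas retirement depends on the solution. Counting cuts modulo $4$ instead of fixing a root vertex is a known variant of \cnc; see, e.g.,~\cite{NPSW20,HK23mtw}. At union nodes we use the covering product and trimmed M\"obius inversion of Bj\"orklund et al.~\cite{BHKK07,BHKK10}, also used in~\cite{HK23}, and we include the short proof.

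\subparagraph*{Structure of this work.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:schedules} contains the two combinatorial lemmas. Section~\ref{sec:algo} gives the algorithm and its running time, and Section~\ref{sec:correct} completes the proof of Theorem~\ref{thm:upper}. Section~\ref{sec:lb}, which is independent of Sections~\ref{sec:schedules}--\ref{sec:correct}, proves Theorem~\ref{thm:lower}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Graphs and clique-expressions.}
We write $[k]=\{1,\dots,k\}$, and $\cc(H)$ for the number of connected components of a graph $H$. A \emph{$k$-expression} builds a graph whose vertices carry labels from $[k]$, using four operations:
\begin{itemize}
\item \emph{introduce} $i(v)$ creates a single vertex $v$ with label $i$;
\item \emph{union} takes the disjoint union of two labeled graphs;
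\item \emph{relabel} $\rho_{i\to j}$ gives label $j$ to all vertices with label $i$;
\item \emph{join} $\eta_{i,j}$, where $i\ne j$, makes every vertex with label $i$ adjacent to every vertex with label $j$.
\end{itemize}
The expression is \emph{linear} if the second operand of every union is an introduce operation.

In \Coct{} we are given a graph $G=(V,E)$ and a positive integer $\target$. We ask for a \emph{solution}: a set $S\subseteq V$ with $|S|\le\target$ such that $G[S]$ is connected and $G-S$ is bipartite.

\subparagraph*{Conventions.}
Let $\tree$ be the syntax tree of the given $k$-expression, and let $r$ be its root. For a node $x$, let $\tree_x$ be the subtree rooted at $x$, let $V_x$ be the set of vertices introduced in $\tree_x$, and let $\lab_x\colon V_x\to[k]$ be their labeling at $x$. We use two immediate facts.
\begin{itemize}
\item[(F1)] Vertices with equal labels at a node have equal labels at all its ancestors.
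\item[(F2)] We have $uv\in E$ if and only if $u$ and $v$ have the labels $i$ and $j$ at some join node $\eta_{i,j}$.
\end{itemize}
The notation $\ostar$ hides factors polynomial in the length of the input. For a weight function $\omega$ and a set $A$, we write $\omega(A)=\sum_{a\in A}\omega(a)$.

\section{Connectivity schedules}\label{sec:schedules}

A \emph{port} is a pair $(x,\ell)$, where $x$ is a join node $\eta_{i,j}$ and $\ell\in\{i,j\}$. A vertex $v$ \emph{passes} this port if $v\in V_x$ and $\lab_x(v)=\ell$.

\begin{definition}\label{def:schedule}
Let $S\subseteq V$ and let $P$ be a set of ports. Process $\tree$ from the leaves up. Each vertex of $S$ is \emph{active} from its introduction until it is retired. At a join node $x$ with operation $\eta_{i,j}$, let $A_{x,i}$ and $A_{x,j}$ be the sets of active vertices that pass $(x,i)$ and $(x,j)$, respectively. First \emph{link} every vertex of $A_{x,i}$ to every vertex of $A_{x,j}$. Then, for each port $(x,\ell)\in P$, \emph{retire} all vertices of $A_{x,\ell}$.

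Let $H(S,P)$ be the graph on $S$ formed by the links. By (F2), it is a spanning subgraph of $G[S]$. We call $P$ a \emph{schedule} for $S$ if
\begin{itemize}
\item[(S1)] at every join node $x$ with a port in $P$, both $A_{x,i}$ and $A_{x,j}$ are nonempty, and
\item[(S2)] every vertex of $S$ is eventually retired.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exists}
If $|S|\ge2$ and $G[S]$ is connected, then $S$ has a schedule $P$ with $H(S,P)=G[S]$.
\end{lemma}

\begin{proof}
Call a join node \emph{useful} if each of its two ports is passed by a vertex of $S$. Every $v\in S$ has a neighbor in $S$, so by (F2) it passes a port of a useful node. Let $p(v)$ be the highest such port, and let $P=\{p(v): v\in S\}$.

If $u\in S$ passes $p(v)$, then $p(u)=p(v)$ by (F1). Hence each $u\in S$ is retired exactly at $p(u)$, which gives (S2). It follows that at a useful node, all vertices of $S$ passing its ports are still active. This gives (S1). It also shows that every edge of $G[S]$ is a link, since such an edge is created at a useful node.
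\end{proof}

\begin{lemma}\label{lem:together}
Let $P$ be a schedule for $S$. If $u,v\in S\cap V_x$ have the same label at $x$ and are still active after $x$ is processed, then they have a common neighbor in $H(S,P)$.
\end{lemma}

\begin{proof}
By (F1), $u$ and $v$ pass the same ports above $x$. By (S2), they are therefore retired at the same port $(y,i)$ of some join node $\eta_{i,j}$. By (S1), the set $A_{y,j}$ contains a vertex, and this vertex is linked to both.
\end{proof}

\section{The Algorithm}\label{sec:algo}

\subsection{Indices of the algorithm}

We use the set of \emph{colors} $\colors=\{\cB,\cW,\cL,\cR\}$. Black ($\cB$) and white ($\cW$) color the vertices outside the solution, while $\cL$ and $\cR$ are the sides of a cut of the solution. The \emph{conflicts} are the pairs $(\cB,\cB)$, $(\cW,\cW)$, $(\cL,\cR)$ and $(\cR,\cL)$.

For $s\subseteq[k]\times\colors$, let $s(i)=\{a:(i,a)\in s\}$. We call $s$ a \emph{state} if no set $s(i)$ contains both $\cL$ and $\cR$. There are $(16-4)^k=12^k$ states, and every subset of a state is a state.

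For a join node $\eta_{i,j}$, a set $s\subseteq[k]\times\colors$ and a set $Q\subseteq\{i,j\}$ of labels to retire, we call $(s,Q)$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $s(i)\times s(j)$ contains no conflict, and
\item[(A2)] $Q=\emptyset$, or both $s(i)$ and $s(j)$ meet $\{\cL,\cR\}$.
\end{itemize}

\subsection{Description of the algorithm}

The algorithm first accepts if some single vertex is a solution. Otherwise, let $U$ be the union of $V\times\{\cB,\cW\}$ and the set of all ports. Choose a weight $\omega(u)\in[2|U|]$ for each $u\in U$, independently and uniformly at random.

For each node $x$ we compute a table $T_x$ indexed by states. Its entries lie in the polynomial ring $\mathbb{Z}_4[X,Y]$, where $X$ records size and $Y$ records weight. Below, $s,s',s_1,s_2$ range over states only.
\begin{itemize}
\item Introduce node $i(v)$: set $T_x[\{(i,a)\}]=Y^{\omega(v,a)}$ for $a\in\{\cB,\cW\}$, and $T_x[\{(i,a)\}]=X$ for $a\in\{\cL,\cR\}$. All other entries are zero.

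\item Relabel node $\rho_{i\to j}$ with child $x'$: let $s'_{i\to j}$ arise from $s'$ by replacing each pair $(i,a)$ with $(j,a)$, and set
\[T_x[s]=\sum_{s'_{i\to j}=s}T_{x'}[s'].\]

\item Join node $\eta_{i,j}$ with child $x'$: set
\[T_x[s]=\sum_{\substack{(s',Q)\text{ admissible}\\ s'\setminus(Q\times\{\cL,\cR\})=s}}Y^{\omega(\{x\}\times Q)}\;T_{x'}[s'].\]

\item Union node with children $x_1,x_2$: set
\[T_x[s]=\sum_{s_1\cup s_2=s}T_{x_1}[s_1]\;T_{x_2}[s_2].\]
\end{itemize}
Finally, compute
\[\Phi=\sum_{s\subseteq[k]\times\{\cB,\cW\}}T_r[s],\]
and accept if and only if some monomial $X^bY^w$ with $2\le b\le\target$ has a nonzero coefficient in $\Phi$.

\begin{lemma}\label{lem:time}
The algorithm runs in time $\ostar(12^k)$.
\end{lemma}

\begin{proof}
Each vertex and each port contributes at most one factor to a monomial. So the degrees are at most $|V|$ in $X$ and $2|U|^2$ in $Y$, and ring operations take polynomial time. At a relabel or join node, each entry of the child contributes to at most four entries, so one pass over the child's table suffices.

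For a union node, define $\widehat T[s]=\sum_{s'\subseteq s}T[s']$ for every table $T$ and state $s$. Since $s_1\cup s_2\subseteq s$ holds exactly when $s_1\subseteq s$ and $s_2\subseteq s$, we have
\[\widehat T_x[s]=\widehat T_{x_1}[s]\;\widehat T_{x_2}[s].\]
It remains to convert between $T$ and $\widehat T$. For each $e\in[k]\times\colors$ in turn, add $T[s\setminus\{e\}]$ to $T[s]$ for all states $s$ containing $e$. After the elements of a set $Z$ have been handled, entry $s$ holds the sum of the original entries $T[s']$ with $s\setminus Z\subseteq s'\subseteq s$. Thus the $4k$ passes turn $T$ into $\widehat T$. Each pass is undone by subtracting instead of adding. Hence a union node costs $O(k\cdot12^k)$ ring operations.
\end{proof}

\section{Solution representation}\label{sec:correct}

\subsection{The algorithm counts runs}

\begin{definition}
A \emph{run} at $x$ is a pair $(c,P)$ of a map $c\colon V_x\to\colors$ and a set $P$ of ports of nodes in $\tree_x$. Put
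\[S=c^{-1}(\{\cL,\cR\})\qquad\text{and}\qquad g=\{(v,c(v)):v\in V_x\setminus S\}.\]
The \emph{monomial} of the run is $X^{|S|}Y^{\omega(g\cup P)}$. Carry out the process of Definition~\ref{def:schedule} for $(S,P)$ on $\tree_x$; vertices outside $S$ are never retired. The \emph{signature} at a node $y$ of $\tree_x$ is
\[s_y=\{(\lab_y(v),c(v)): v\in V_y\text{ is not retired once $y$ has been processed}\}.\]
The run is \emph{valid} if all its signatures are states and, for every join node $y$ of $\tree_x$ with child $y'$, the pair $(s_{y'},\{\ell:(y,\ell)\in P\})$ is admissible.
\end{definition}

\begin{lemma}\label{lem:runs}
The entry $T_x[s]$ is the sum of the monomials of all valid runs at $x$ with $s_x=s$.
\end{lemma}

\begin{proof}
We use induction over $\tree$. An introduce node has four runs, which are the ones listed in its table.

A run at a relabel node is a run at its child, and $s_x=(s_{x'})_{i\to j}$. A run at a union node is a pair of runs at its children; here $s_x=s_{x_1}\cup s_{x_2}$ and the monomials multiply. In both cases the run is valid exactly when its restrictions to the children are valid and $s_x$ is a state.

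A run at a join node is a run at its child together with the set $Q=\{\ell:(x,\ell)\in P\}$. Retirement deletes $Q\times\{\cL,\cR\}$ from the signature, and the monomial gains the factor $Y^{\omega(\{x\}\times Q)}$. Since subsets of states are states, the run is valid exactly when its restriction is valid and $(s_{x'},Q)$ is admissible.
\end{proof}

\subsection{Solution representation through certificates}

\begin{definition}
A \emph{certificate} is a triple $(S,g,P)$, where $S\subseteq V$, the map $g\colon V\setminus S\to\{\cB,\cW\}$ is a proper coloring of $G-S$, and $P$ is a schedule for $S$. We regard $g$ as a subset of $V\times\{\cB,\cW\}$. The \emph{weight} of the certificate is $\omega(g\cup P)$.
\end{definition}

\begin{lemma}\label{lem:count}
In $\mathbb{Z}_4[X,Y]$ we have
\[\Phi=\sum_{\text{certificates }(S,g,P)}2^{\cc(H(S,P))}\,X^{|S|}\,Y^{\omega(g\cup P)}.\]
\end{lemma}

\begin{proof}
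A run at $r$ amounts to a set $S\subseteq V$, maps $g\colon V\setminus S\to\{\cB,\cW\}$ and $h\colon S\to\{\cL,\cR\}$, and a set $P$ of ports. By Lemma~\ref{lem:runs}, $\Phi$ sums the monomials of the valid runs whose final signature contains neither $\cL$ nor $\cR$. We translate these requirements one at a time.
\begin{itemize}
\item The requirement on the final signature is (S2), and (A2) at all join nodes is (S1). Together they say that $P$ is a schedule for $S$.
\item Vertices outside $S$ are never retired. So by (F2), condition (A1) for the conflicts $(\cB,\cB)$ and $(\cW,\cW)$ says that $g$ is proper.
\item Condition (A1) for the conflicts $(\cL,\cR)$ and $(\cR,\cL)$ says that linked vertices get the same side. That is, $h$ is constant on each component of $H(S,P)$.
\item The requirement that all signatures are states follows from the previous ones. Indeed, by Lemma~\ref{lem:together}, active vertices with the same label lie in one component of $H(S,P)$, so they get the same side.
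\end{itemize}
Thus the runs counted are exactly the certificates $(S,g,P)$, each combined with one of the $2^{\cc(H(S,P))}$ maps $h$ that are constant on components.
\end{proof}

\subsection{Correctness of the algorithm}

\begin{lemma}[Isolation lemma~\cite{MVV87}]\label{lem:iso}
Let $\mathcal F$ be a nonempty family of subsets of a finite set $U$, and choose $\omega(u)\in[M]$ independently and uniformly at random for each $u\in U$. With probability at least $1-|U|/M$, exactly one member of $\mathcal F$ has minimum weight.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:time} gives the running time. Solutions of size one are found directly, and if $G$ is bipartite, then every single vertex is a solution. So assume that every solution has at least two vertices.

Call a certificate $(S,g,P)$ \emph{good} if $2\le|S|\le\target$ and $H(S,P)$ is connected. The set $S$ of a good certificate is a solution, because $H(S,P)$ is a spanning subgraph of $G[S]$. Conversely, every solution extends to a good certificate by Lemma~\ref{lem:exists}. By Lemma~\ref{lem:count}, for $2\le b\le\target$ the coefficient of $X^bY^w$ in $\Phi$ is, modulo $4$, twice the number of good certificates with $|S|=b$ and weight $w$.

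If there is no solution, all these coefficients vanish and the algorithm rejects. Otherwise, apply Lemma~\ref{lem:iso} with $M=2|U|$ to the family of the sets $g\cup P\subseteq U$ of good certificates. Each such set determines its certificate, since $S$ is the complement of the domain of $g$. So with probability at least $1/2$, exactly one good certificate has minimum weight. Its monomial then has coefficient $2$, and the algorithm accepts.
\end{proof}

\section{Lower bound}\label{sec:lb}

We follow the scheme of~\cite{LMS18,CNPPRW22,HK23} and, as in~\cite{Lampis20,BK-FVS}, pass through a constraint satisfaction problem (CSP). The four vertex types below come from~\cite{BK-COCT}, and our twelve values are a rearranged variant of the states used there. We replace the path, decoding and clause gadgets of that paper by a single gadget.

Fix a constant $q$. A CSP instance has $N$ variables over a domain $\Delta$ of size $12$ and a nonempty list of constraints. Each constraint involves between $1$ and $q$ variables and has at least one satisfying assignment.

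A boundary vertex of a gadget will have one of four \emph{types}. Types $\cB$ and $\cW$ are the colors outside the solution. Types $\cC$ and $\cD$ are for solution vertices that do and do not, respectively, have a neighbor in the solution within their own gadget. Two sets $J,J'$ of types are \emph{compatible}, written $J\sim J'$, if
\begin{itemize}
\item[(C1)] $J\cap J'$ contains neither $\cB$ nor $\cW$, and
\item[(C2)] if $\cD\in J\cup J'$, then $\cC\in J\cup J'$ and both $J$ and $J'$ meet $\{\cC,\cD\}$.
\end{itemize}
Put
\[(J_1,J_2,J_3)=(\{\cD\},\{\cC,\cD\},\{\cC\}),\qquad (J'_1,J'_2,J'_3)=(\{\cC\},\{\cD\},\emptyset).\]
Then $J_h\sim J'_{h'}$ if and only if $h'\le h$. Let $\Delta$ consist of the pairs $(K,h)$ with $K\subseteq\{\cB,\cW\}$ and $h\in[3]$. Define $\rank(K,h)=3|K|+h\in[9]$ and
\begin{align*}
\tin(K,h)&=K\cup J'_h, & \tout(K,h)&=(\{\cB,\cW\}\setminus K)\cup J_h &&\text{for }K\ne\emptyset,\\
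\tin(\emptyset,h)&=J_{4-h}, & \tout(\emptyset,h)&=\{\cB,\cW\}\cup J'_{4-h}.
\end{align*}
Each of these sets has between one and three elements.

\begin{lemma}\label{lem:triangular}
For all $a,a'\in\Delta$ we have $\tout(a)\sim\tin(a)$, and $\tout(a)\sim\tin(a')$ implies that $a'=a$ or $\rank(a')<\rank(a)$.
\end{lemma}

\begin{proof}
Let $a=(K,h)$ and $a'=(K',h')$. For $\tout(a)$ and $\tin(a')$, condition (C1) says that $K'\subseteq K$. If the inclusion is strict, then $\rank(a')<\rank(a)$. If $K'=K$, then in both cases of the definition, (C2) holds exactly when $h'\le h$.
\end{proof}

\subsection{Construction of the graph}

To \emph{tie} two vertices, connect them by two new paths of lengths $2$ and $3$, which together form an odd cycle. A \emph{group} is a set of pairwise tied vertices.

Start with a \emph{hub} vertex, which forms a triangle with two private neighbors, and an \emph{anchor} vertex. Write down the list of constraints $8N+1$ times, and call each copy a \emph{round}. For each entry of the resulting sequence, build the following gadget.
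\begin{itemize}
\item Add a group of \emph{selectors} $u_\alpha$, one for each satisfying assignment $\alpha$ of the constraint. Make every selector adjacent to the hub and to the anchor.
\item For each variable $\xi$ of the constraint, add three \emph{entry} and three \emph{exit} vertices. Each of these \emph{boundary} vertices $v$ forms a group with two new vertices $v',v''$. Make $v'$ and $v''$ adjacent to the hub, and make $v'$ adjacent to $v$.
\item For each $\alpha$ and $\xi$, assign \emph{$\alpha$-types} to the boundary vertices of $\xi$, so that the set of entry types is $\tin(\alpha(\xi))$ and the set of exit types is $\tout(\alpha(\xi))$.
\item The \emph{$\alpha$-omitted} member of a group $\{v,v',v''\}$ is $v$ if $v$ has $\alpha$-type $\cB$ or $\cW$, it is $v'$ for type $\cD$, and it is $v''$ for type $\cC$. Tie $u_\alpha$ to the other two members. For type $\cW$ or $\cB$, also connect $u_\alpha$ to $v$ by a new path of length $2$ or $3$, respectively.
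\end{itemize}
For each variable, add a biclique between its exit vertices in each gadget and its entry vertices in the next gadget that contains this variable. Make its first three entry vertices and its last three exit vertices adjacent to the hub. This defines $G$. The budget is $\target=1+\sum_Z(|Z|-1)$, where $Z$ ranges over the selector groups and the boundary groups.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:width}
The graph $G$ and a linear $(N+O(1))$-expression of it can be computed in polynomial time.
\end{lemma}

\begin{proof}
Reserve one label each for the hub, the anchor and finished vertices. Reserve one label per variable to hold its three most recent exit vertices. After creating the hub, its triangle and the anchor, build the gadgets in order.

A gadget has constant size, so we can introduce its vertices one by one with distinct temporary labels. We then create by joins all their edges to each other and to earlier vertices. Next we relabel the previous exit vertices of its variables as finished, give the new exit vertices the labels of their variables, and relabel the rest of the gadget as finished.
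\end{proof}

\begin{lemma}\label{lem:complete}
If the CSP instance is satisfiable, then $(G,\target)$ has a solution.
\end{lemma}

\begin{proof}
Fix a satisfying assignment, and in each gadget let $\alpha$ be its restriction. Let $S$ consist of the hub and all group members except, in each gadget, $u_\alpha$ and the $\alpha$-omitted vertices. Then $|S|=\target$. By Lemma~\ref{lem:triangular}, the two sides of every biclique have compatible sets of types.

All selectors and all vertices $v',v''$ in $S$ are adjacent to the hub. A boundary vertex $v$ of type $\cC$ reaches the hub through $v'$. One of type $\cD$ is adjacent to the hub or lies in a biclique. In the latter case, by (C2), the vertices of $S$ in that biclique induce a connected graph that contains a vertex of type $\cC$. Hence $G[S]$ is connected.

Color the anchor black, each $u_\alpha\notin S$ white, and each boundary vertex outside $S$ by its type. The paths from $u_\alpha$ to these boundary vertices have the right parity, and the bicliques are properly colored by (C1). Every other added path has an end in $S$, so it lies on no cycle of $G-S$. An omitted $v'$ or $v''$ has no neighbor in $G-S$ except on such paths, and the hub's triangle leaves a single edge. Hence $G-S$ is bipartite.
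\end{proof}

\begin{lemma}\label{lem:sound}
If $(G,\target)$ has a solution, then the CSP instance is satisfiable.
\end{lemma}

\begin{proof}
A solution $S$ meets the hub's triangle and the odd cycle of every tie. So it is confined neither to the hub's private neighbors nor to the inner vertices of one tie. Being connected, it must then contain the hub and an end of every tie. Thus $S$ omits at most one member of each group. By the choice of $\target$, it omits exactly one, and it contains nothing but group members and the hub.

In each gadget, let $u_\alpha$ be the omitted selector. Its ties force $S$ to omit the $\alpha$-omitted member of each boundary group. Take a proper $2$-coloring of $G-S$ in which the anchor is black. Then $u_\alpha$ is white, so every boundary vertex of type $\cB$ or $\cW$ has that color. This gives (C1) for every biclique.

A vertex of type $\cD$ in a biclique has no neighbor in $S$ outside that biclique. Since it must reach the hub within $S$, the opposite side meets $S$ and the biclique contains a vertex of type $\cC$. This gives (C2).

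By Lemma~\ref{lem:triangular}, the value that successive gadgets give to a variable changes at most $8$ times. So in one of the $8N+1$ rounds, no variable changes its value. The assignments $\alpha$ of that round agree with each other and satisfy all constraints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\varepsilon<1$. For a positive integer $t$, let $t_0=\lfloor t\log_2 12\rfloor$. As $t$ grows, $(12-\varepsilon)^{t/t_0}$ tends to $(12-\varepsilon)^{1/\log_2 12}<2$. Fix $t$ such that $(12-\varepsilon)^{t/t_0}=2-\delta$ with $\delta>0$. This choice does not depend on $d$.

Take a $d$-CNF formula on $n$ variables. We may assume that it has at least one clause and no empty clause. Split its variables into $\lceil n/t_0\rceil$ blocks of size at most $t_0$. Represent each block by $t$ variables over $\Delta$, using a surjection from $\Delta^t$ onto the assignments of the block. Each clause becomes a constraint on at most $q=dt$ variables, and $N\le nt/t_0+t$. By Lemmas~\ref{lem:width}--\ref{lem:sound}, the assumed algorithm decides the formula in time $\ostar((12-\varepsilon)^{N+O(1)})=\ostar((2-\delta)^n)$.
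\end{proof}

\section{Conclusion}\label{sec:conclusion}

The base $12$ comes from ordinary \cnc{} once solution vertices are allowed to retire. Lemmas~\ref{lem:exists} and~\ref{lem:together} do not mention bipartiteness, so the argument is not specific to this problem. For example, replace $\cB$ and $\cW$ by a single color that has no conflicts, is forbidden on terminals and is left out of signatures. The same proof then gives the $\ostar(3^k)$ algorithm for \textsc{Steiner Tree} of~\cite{BK-ST}.

Two questions remain. The first is whether the bound $\ostar(12^k)$ can be reached deterministically. The second, in view of the status of SETH, is whether the reduction of Section~\ref{sec:lb} can be based on the weaker primal pathwidth SETH~\cite{Lampis24}.

\end{document}
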